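\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\title{Comma-free codes of even length, balanced words and\\
the asymptotic failure of Witt's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Comma-free codes were proposed by Crick, Griffith and Orgel \cite{CGO},
and were studied for general word length by Golomb, Gordon and Welch
\cite{GGW}. Let $W_k(q)$ be the largest number of words in a comma-free
code of length $k$ on $q$ letters. We prove that if $k=2m$ is even then
\begin{equation}
W_k(q)\le \left(1-3^{-m(2^m-1)}\right)\frac{q^k}{k} \label{eq:main}
\end{equation}
for every $q$ (see Theorem~\ref{thm:main}). The classical upper bound for
$W_k(q)$ is the number of primitive necklaces,
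$$\ell_k(q)=\frac1k\sum_{d\mid k}\mu(d)\,q^{k/d},$$
which by Witt's formula is also the dimension of the degree $k$ subspace
of the free Lie algebra on $q$ generators. Eastman \cite{Eas} proved that$W_k(q)=\ell_k(q)$ when $k$ is odd. Scholtz \cite{Sch} gave a second
construction, by successive elimination of words of odd length (see also
\cite{BPR}). Inequality (\ref{eq:main}) says that in even length every
comma-free code omits a proportion of the necklaces which stays bounded
away from zero as the alphabet grows.

Our main application is to the limiting density
$$\alpha_k=\lim_{q\to\infty}W_k(q)/q^k.$$
It was shown in \cite{GGW} that this limit exists, that $\alpha_k=1/k$ for
odd $k$, that $\alpha_2=1/3$, and that $1/(ek)\le\alpha_k\le 1/k$ for even
$k$. This left open whether Witt's bound is asymptotically correct in even
length $k\geq4$, that is, whether $\alpha_k=1/k$. We know of no later work
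which decides the question for any such $k$. We answer it for all of them:
$$\alpha_k=1/k \quad\mbox{if and only if}\quad k\mbox{ is odd}$$
(Corollary~\ref{cor:alpha}). Consequently, for fixed even $k$, the
difference $\ell_k(q)-W_k(q)$ has order $q^k$.

The obstruction is not special to comma-free codes. Golomb and Gordon
\cite{GG} proved that $\ell_k(q)$ is attained, for all $k$ and $q$, by a
code with finite synchronization delay. In odd length one delay suffices
for all alphabets, by Eastman's theorem. We show that in even length no
fixed delay suffices, even asymptotically in $q$. For fixed even $k$, the
density lost by the best codes of delay $s$ lies between two negative
powers of $s$ (Theorem~\ref{thm:delay}).

The proof has two steps. First we attach a level to each word of length
$m$, in such a way that the first half of a codeword always has lower level
than the second half. A circular word whose two halves have equal levels,
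wherever it is cut, therefore has no rotation in the code. We call such
words balanced. The second step is to show that a positive proportion of
all words are balanced, whatever the levels may be. The $2m$ halves of a
circular word can be regarded as corners of an $m$-dimensional box, and so
it is enough to count monochromatic boxes. The inequality which does this
is well known. It is the counting form of a theorem of Erd\H os \cite{Erd},
and it is the basic lower bound for the box norms of Gowers \cite{Gow}. Its
proof is recalled in the appendix.

The work closest to ours concerns the exact equality $W_k(q)=\ell_k(q)$ in
even length. This was shown to fail for $q>3^{k/2}$ in \cite{GGW}, for
$q>2^{k/2}+k/2$ in \cite{Jig}, and for $q$ larger than a bound of the form
$k^{O(\log k)}$ by Tang, Golomb and Graham \cite{TGG}. The idea of sorting
half words into three classes goes back to these arguments. They find an
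omitted necklace among the words whose two halves differ in a single
letter. There are only $O(q^{m+1})$ such words, so for $k\geq4$ those
arguments give no information about $\alpha_k$. Here the two halves are
allowed to differ in every position.

We do not lower the threshold of \cite{TGG}, and we do not decide whether
binary codes can attain Witt's bound for large even $k$. They do attain it
for even $k\le 10$; see \cite{Jig} and \cite{Nih}. We also make no claim
that the constant in (\ref{eq:main}) is near the truth when $k\geq 4$.
Section~6 explains how these questions are related and gives a partial
result.

\section{Comma-free codes}

\subsection{Words and codes}

Throughout, $A$ is an alphabet with $q\ge2$ letters and $k\geq 2$. For a
word $z=z_1\cdots z_n$ put $\rho z=z_2\cdots z_nz_1$. The words $\rho^iz$
are the {\em rotations} of $z$, and they form its {\em necklace}. The word
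$z$ is {\em primitive} if it has $n$ distinct rotations. Positions in a
word are numbered from $0$ when we speak of occurrences of a subword.

A {\em code} of length $k$ is a subset $X\subset A^k$. Its {\em density} is
$|X|/q^k$. A {\em message} is a concatenation of codewords.

\medskip
\noindent{\bf Definition 1}: The code $X$ is {\em comma-free} if, for all
$x,y\in X$, no codeword occurs in $xy$ at a position $i$ with $0<i<k$.

\medskip
\noindent{\bf Definition 2}: The code $X$ has {\em delay} $s$ if, whenever
a word of length $s$ occurs at position $i$ in one message and at position
$j$ in another, we have $i\equiv j \pmod k$.

\medskip
A comma-free code has delay $2k-1$. Indeed, a subword of that length in the
first message contains one of the codewords from which that message is
formed. If $i\not\equiv j\pmod k$, this codeword straddles two consecutive
codewords of the second message.

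A word of length $k$ which is not primitive is a power of a word of length
at most $k/2$. For $k=2m$ there are fewer than $2q^m$ such words, so
\begin{equation}
\frac{q^k-2q^{m}}{k}\le \ell_k(q)\le\frac{q^k}{k}. \label{eq:witt}
\end{equation}

\subsection{The limiting density}

We include the following standard fact (see \cite{GGW}), since we use the
description of $\alpha_k$ as a supremum.

\begin{lemma}\label{lem:sup}
The limit $\alpha_k$ exists, and it equals $\sup_q W_k(q)/q^k$.
\end{lemma}

\noindent{\it Proof\/}: Let $X\subset A^k$ be comma-free and let $B$ be an
alphabet with $n\geq q$ letters. Choose a map $B\to A$ whose fibres all
have at least $\lfloor n/q\rfloor$ elements. The inverse image of $X$ in
$B^k$ is comma-free. Hence $W_k(n)\ge\lfloor n/q\rfloor^kW_k(q)$, and
$$\liminf_{n\to\infty} W_k(n)/n^k\ge W_k(q)/q^k$$
for every $q$. The lemma follows. $\square$

\section{Levels of half words}

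From now on $k=2m$ is even.

\medskip
\noindent{\bf Definition 3}: A {\em chain of length $n$} for a code $X$ is
a sequence $z^{(0)},\ldots,z^{(n)}$ of words in $A^m$, not necessarily
distinct, such that $z^{(i-1)}z^{(i)}\in X$ for $1\le i\le n$.

\medskip
Fix an integer $h\geq2$. We will use only the following two properties of
a code:
\begin{description}
\item[(C1)] If $x\in X$ and $0<i<k$, then $\rho^ix\notin X$.
\item[(C2)] $X$ has no chain of length $h$.
\end{description}

\begin{lemma}\label{lem:cond}
A comma-free code satisfies {\bf C1} and {\bf C2} with $h=3$. A code with
delay $s\geq 1$ satisfies {\bf C1} and {\bf C2} with $h=\lceil s/m\rceil+1$.
\end{lemma}

\noindent{\it Proof\/}: Suppose that $x$ and $\rho^ix$ are codewords, with
$0<i<k$. Then arbitrarily long prefixes of the messages $(\rho^ix)^n$ occur
at position $i$ in the messages $x^{n+1}$. So $X$ has no finite delay. This
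proves {\bf C1} in both cases.

Given a chain of length $3$, the codeword $z^{(1)}z^{(2)}$ occurs at
position $m$ in the product of the codewords $z^{(0)}z^{(1)}$ and
$z^{(2)}z^{(3)}$. So a comma-free code has no such chain.

Given a chain of length $h$, form the two messages
$$(z^{(0)}z^{(1)})(z^{(2)}z^{(3)})\cdots\qquad\mbox{and}\qquad
(z^{(1)}z^{(2)})(z^{(3)}z^{(4)})\cdots,$$
each continued as far as the chain allows. The word
$z^{(1)}\cdots z^{(h-1)}$ occurs at position $m$ in the first and at
position $0$ in the second. Its length is $(h-1)m$. If $X$ has delay $s$,
this forces $(h-1)m<s$, which is false for $h=\lceil s/m\rceil+1$.
$\square$

\begin{lemma}\label{lem:level}
If $X$ satisfies {\bf C2}, there is a function
$\lambda:A^m\to\{0,1,\ldots,h-1\}$ such that
$$\lambda(u)<\lambda(v)\quad\mbox{whenever $u,v\in A^m$ and }uv\in X.$$
\end{lemma}

\noindent{\it Proof\/}: Let $\lambda(z)$ be the greatest length of a chain
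whose last term is $z$. It is at most $h-1$, because an initial segment of
a chain is a chain. If $uv\in X$, then $v$ can be appended to any chain
which ends with $u$. $\square$

\medskip
\noindent{\bf Definition 4}: Let $\lambda$ be any function on $A^m$. A word
$w\in A^k$ is {\em balanced} for $\lambda$ if $\lambda(u)=\lambda(v)$ for
every rotation $uv$ of $w$, where $u,v\in A^m$. The set of balanced words
is denoted $B(\lambda)$.

\begin{proposition}\label{prop:count}
Let $X$ satisfy {\bf C1} and {\bf C2}, and let $\lambda$ be as in
Lemma~\ref{lem:level}. Then
$$k|X|+|B(\lambda)|\le q^k.$$
\end{proposition}

\noindent{\it Proof\/}: By {\bf C1}, the words $\rho^ix$ with $x\in X$ and
$0\le i<k$ are all distinct. None of them is balanced, because the two
halves of $x$ have different levels. $\square$

\section{Counting balanced words}

\subsection{Monochromatic boxes}

Let $u,v\in A^m$. A {\em mixture} of $u$ and $v$ is a word $z\in A^m$ such
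that $z_j\in\{u_j,v_j\}$ for every $j$. The following lemma is proved in
the appendix.

\begin{lemma}[box inequality]\label{lem:box}
Let $E\subset A^m$ have $\delta q^m$ elements, and let $u$ and $v$ be
independent and uniformly distributed in $A^m$. The probability that every
mixture of $u$ and $v$ lies in $E$ is at least $\delta^{2^m}$.
\end{lemma}

\begin{proposition}\label{prop:bal}
If $\lambda$ is a function on $A^m$ taking at most $h$ values, then
$$|B(\lambda)|\ge h^{-m(2^m-1)}\,q^{k}.$$
\end{proposition}

\noindent{\it Proof\/}: Give $z\in A^m$ the colour
$$c(z)=\big(\lambda(z),\lambda(\rho z),\ldots,\lambda(\rho^{m-1}z)\big).$$
There are at most $N=h^m$ colours.

We claim that $uv$ is balanced whenever all mixtures of $u$ and $v$ have
the same colour. For $0\le r<m$ consider the two mixtures
$$y=v_1\cdots v_r\,u_{r+1}\cdots u_m,\qquad
  y'=u_1\cdots u_r\,v_{r+1}\cdots v_m.$$
We have
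$$\rho^r(uv)=(u_{r+1}\cdots u_m\,v_1\cdots v_r)
             (v_{r+1}\cdots v_m\,u_1\cdots u_r)=(\rho^ry)(\rho^ry').$$
Since $c(y)=c(y')$, the two halves of $\rho^r(uv)$ have the same level. The
rotation $\rho^{r+m}(uv)$ has the same two halves in the opposite order.
This accounts for all $k$ rotations and proves the claim.

Let $\delta_1,\ldots,\delta_N$ be the densities in $A^m$ of the colour
classes, some of which may be empty. Thus $\sum_i\delta_i=1$. The events
``all mixtures of $u$ and $v$ have colour $i$'' are disjoint for different
$i$. By Lemma~\ref{lem:box} and the convexity of $t\mapsto t^{2^m}$,
$$\frac{|B(\lambda)|}{q^{k}}\ \ge\ \sum_{i=1}^N\delta_i^{2^m}
\ \ge\ N\cdot N^{-2^m}\ =\ h^{-m(2^m-1)}.\qquad\square$$

\subsection{Applications to comma-free codes}

\begin{theorem}\label{thm:main}
Let $k=2m$, and let $X\subset A^k$ satisfy {\bf C1} and {\bf C2}. Then
$$|X|\le\left(1-h^{-m(2^m-1)}\right)\frac{q^k}{k}.$$
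In particular, inequality {\rm (\ref{eq:main})} holds for every $q$.
\end{theorem}

\noindent{\it Proof\/}: Combine Propositions~\ref{prop:count} and
\ref{prop:bal}. By Lemma~\ref{lem:cond}, we may take $h=3$ for a comma-free
code. $\square$

\begin{corollary}\label{cor:alpha}
For $k\ge2$, the equality $\alpha_k=1/k$ holds if and only if $k$ is odd.
\end{corollary}

\noindent{\it Proof\/}: For even $k$ the theorem gives $\alpha_k<1/k$. For
odd $k$ the equality is proved in \cite{GGW}, and it also follows from
Eastman's theorem that $W_k(q)=\ell_k(q)$. $\square$

\begin{corollary}\label{cor:def}
For fixed even $k$ we have $\ell_k(q)-W_k(q)=\Theta(q^k)$ as $q\to\infty$.
More precisely, for every $q$,
$$\ell_k(q)-W_k(q)\ge\frac1k\left(3^{-m(2^m-1)}q^k-2q^m\right).$$
\end{corollary}

\noindent{\it Proof\/}: Subtract (\ref{eq:main}) from the first inequality
in (\ref{eq:witt}). The upper estimate follows from the second inequality
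in (\ref{eq:witt}). $\square$

\medskip
\noindent{\bf Remark}: For $k=2$ the theorem gives $\alpha_2\le1/3$, which
is the exact value. For $k=4$, the theorem, Lemma~\ref{lem:sup} and the
value $W_4(4)=57$ reported in \cite{Jig} give
$$\frac{57}{256}\le\alpha_4\le\frac{182}{729}<\frac14.$$

\section{Codes with bounded synchronization delay}

\subsection{A code defined by the largest letter}

To see how much density can be regained by increasing the delay, we use an
elementary construction of a familiar kind, in which the largest letter of
a codeword is required to occupy a fixed place.

Take $A=\{1,\ldots,q\}$ and fix $h\ge2$. Call $z\in A^m$ {\em peaked} if
$z_1>z_j$ for all $j>1$. Let $\nu(z)$ be the integer $i\in\{1,\ldots,h\}$
such that
$$\left(\frac{i-1}{h}\right)^{1/m}<\frac{z_1}{q}\le
  \left(\frac{i}{h}\right)^{1/m}.$$
Let $X_h$ be the set of words $uv$, with $u,v\in A^m$, which satisfy:
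\begin{description}
\item[(X1)] $v_1$ is strictly larger than each of the other $k-1$ letters
of $uv$.
\item[(X2)] If $u$ is peaked, then $\nu(u)<\nu(v)$.
\end{description}

\begin{proposition}\label{prop:constr}
The code $X_h$ has delay $(h+3)m$, and $X_2$ is comma-free. As
$q\to\infty$, the density of $X_h$ tends to
$$\frac1k-\frac{2}{k^2h}.$$
\end{proposition}

\noindent{\it Proof\/}: We begin with two observations. First, two
codewords cannot occur in a word at positions $p$ and $p+d$ with $0<d<m$.
Each occurrence would contain both of the positions $p+m$ and $p+d+m$, and
by {\bf X1} each of the letters there would exceed the other.

Second, $X_h$ has no chain of length $h+1$. In such a chain the words
$z^{(1)},\ldots,z^{(h+1)}$ would be peaked by {\bf X1}. Then {\bf X2} would
give $\nu(z^{(1)})<\cdots<\nu(z^{(h+1)})$, whereas $\nu$ takes only $h$
values.

Now suppose that a codeword occurs at position $i$ in a product of two
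codewords of $X_2$, where $0<i<k$. If $i<m$ or $k-i<m$, this contradicts
the first observation. If $i=m$, it gives a chain of length $3$. Thus $X_2$
is comma-free.

Next suppose that a word $w$ of length $(h+3)m$ occurs in two messages at
positions which are not congruent modulo $k$. The codewords of the two
messages then begin at two different residue classes of positions in $w$.

\noindent{\it Case 1\/}: The two classes do not differ by $m$. Then they
can be written as $p$ and $p+d$ with $0\le p<k$ and $0<d<m$. Since
$p+d+k<5m\le (h+3)m$, the codewords beginning at $p$ and $p+d$ both lie
inside $w$. This contradicts the first observation.

\noindent{\it Case 2\/}: The two classes differ by $m$. Cut $w$ at the
positions belonging to either class. We obtain at least $h+2$ consecutive
blocks of length $m$, and any two adjacent blocks form a codeword. This
contradicts the second observation.

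It remains to compute the density. Divide all letters by $q$. The
conditions then define a subset of $[0,1]^k$ whose boundary has measure
zero, so the density tends to the volume of this subset. Condition {\bf X1}
has volume $1/k$. A word satisfies {\bf X1} and violates {\bf X2} exactly
when $u$ and $v$ are both peaked, $\nu(u)=\nu(v)$, and $u_1<v_1$. The
peaked words with a given value $i$ of $\nu$ have volume
$$\int_{((i-1)/h)^{1/m}}^{(i/h)^{1/m}}t^{m-1}\,dt=\frac1{mh}.$$
Hence the volume removed by {\bf X2} is
$\frac12\cdot h\cdot(mh)^{-2}=2/(k^2h)$. $\square$

\subsection{Density as a function of the delay}

Let $\alpha_k(s)$ be the supremum, over all finite alphabets, of the
densities of the codes of length $k$ and delay $s$. For odd $k$ and
$s\ge 2k-1$, Eastman's theorem and {\bf C1} give $\alpha_k(s)=1/k$. In even
length we have the following.

\begin{theorem}\label{thm:delay}
Let $k=2m$ and $s\ge5m$. Then
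$$\big(\lceil s/m\rceil+1\big)^{-m(2^m-1)}\ \le\ 1-k\,\alpha_k(s)\ \le\
\frac{2}{k\,(\lfloor s/m\rfloor-3)}.$$
\end{theorem}

\noindent{\it Proof\/}: The first inequality is Theorem~\ref{thm:main},
applied with the value of $h$ given by Lemma~\ref{lem:cond}. For the
second, apply Proposition~\ref{prop:constr} with $h=\lfloor s/m\rfloor-3$,
and note that a code with delay $(h+3)m\le s$ also has delay $s$.
$\square$

\begin{corollary}
Let $k$ be even, and for each $q$ let $X^{(q)}$ be a code of length $k$ on
$q$ letters with delay $s_q$. If $|X^{(q)}|/\ell_k(q)\to1$ as $q\to\infty$,
then $s_q\to\infty$.
\end{corollary}

\noindent{\it Proof\/}: Otherwise one value of $s\geq 5m$ is a delay for
infinitely many of the codes. Their densities tend to $1/k$ by
(\ref{eq:witt}), whereas $\alpha_k(s)<1/k$. $\square$

\section{Small alphabets}

Theorem~\ref{thm:main} and the code $X_2$ show that, for $k=2m$,
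\begin{equation}
3^{-m(2^m-1)}\le 1-k\alpha_k\le\frac1k. \label{eq:two}
\end{equation}
The true size of this quantity bears on the problem of exact equality. If
$W_k(q)=\ell_k(q)$ for some $q\geq2$, then Lemma~\ref{lem:sup} and
(\ref{eq:witt}) give $1-k\alpha_k\le2^{1-m}$. So any lower bound in
(\ref{eq:two}) exceeding $2^{1-m}$ would show that Witt's bound is not
attained in length $k$ over any alphabet. We have not proved such a bound.

\medskip
\noindent{\bf Remark}: Counting balanced words for an arbitrary function
$\lambda$ with three values cannot give it. Take $A=\{0,1,2\}$, and let
$\lambda(z)$ be the sum of the letters of $z$ modulo $3$. In passing from
$\rho^{r-1}(uv)$ to $\rho^{r}(uv)$, the difference between the levels of
the two halves changes by $2(v_r-u_r)$ modulo $3$. Hence $uv$ is balanced
only if $u=v$, and the balanced words have density $3^{-m}$. Offsets other
than $m$ must therefore be used.

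\medskip
We finish with a class of codes for which the other offsets do give a
bound of the required strength. Say that $n$ is an {\em overlap length} of
$X$ if $0\le n<k$ and some word of length $n$ is both a prefix of a
codeword and a suffix of a codeword.

\begin{proposition}\label{prop:ring}
Suppose that no two overlap lengths of $X$, equal or not, have sum $k-1$.
Then $|X|\le q^k/(k+1)$.
\end{proposition}

\noindent{\it Proof\/}: Write a uniformly random word of length $k+1$
around a circle. Each of its $k+1$ arcs of length $k$ is uniformly
distributed in $A^k$, so the expected number of arcs which are codewords is
$(k+1)|X|/q^k$. Suppose that the arcs beginning at positions $p$ and $p+d$
are both codewords, where $1\le d\le k$. The last $k-d$ letters of the
first are the first $k-d$ letters of the second. The last $d-1$ letters of
the second are the first $d-1$ letters of the first. This gives two overlap
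lengths with sum $k-1$. Hence at most one arc is a codeword, and the
expectation is at most $1$. $\square$

\begin{corollary}
Let $k\ge10$ be even and let $q\ge2$. A code of length $k$ with $\ell_k(q)$
words has an overlap length which is at least $k/2$.
\end{corollary}

\noindent{\it Proof\/}: For $m\geq5$ we have $q^m>2(k+1)$, so
(\ref{eq:witt}) gives $\ell_k(q)>q^k/(k+1)$. By
Proposition~\ref{prop:ring}, two overlap lengths have sum $2m-1$, and one
of them is at least $m$. $\square$

\appendix
\section{The proof of the box inequality}

We give the usual proof of Lemma~\ref{lem:box}, by repeated use of the
Cauchy--Schwarz inequality (cf.\ \cite{Erd}, \cite{Gow}).

For $0\le j\le m$ let $\beta_j$ be the probability that $E$ contains all
the words
$$z_1\cdots z_j\,u_{j+1}\cdots u_m,\qquad
z_i\in\{u_i,v_i\}\mbox{ for }1\le i\le j.$$
Thus $\beta_0=\delta$, and $\beta_m$ is the probability to be estimated.

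Fix $j<m$, and condition on
$$\omega=(u_1,v_1,\ldots,u_j,v_j,\ u_{j+2},\ldots,u_m).$$
Let $p(\omega)$ be the proportion of letters $a\in A$ such that $E$
contains all the words
$$z_1\cdots z_j\,a\,u_{j+2}\cdots u_m,\qquad
z_i\in\{u_i,v_i\}\mbox{ for }1\le i\le j.$$
The event defining $\beta_j$ says that $u_{j+1}$ is such a letter. The
event defining $\beta_{j+1}$ says that both $u_{j+1}$ and $v_{j+1}$ are
such letters. These two letters are uniform, independent of each other, and
independent of $\omega$. Therefore
$$\beta_{j+1}={\mathbb E}\,[p(\omega)^2]\ge
\big({\mathbb E}\,[p(\omega)]\big)^2=\beta_j^2.$$
By induction, $\beta_m\ge\delta^{2^m}$. $\square$

\begin{thebibliography}{GGW}

\bibitem[BPR]{BPR} J. Berstel, D. Perrin and C. Reutenauer, {\em Codes and
Automata}, Cambridge University Press, 2010.

\bibitem[CGO]{CGO} F. H. C. Crick, J. S. Griffith and L. E. Orgel, Codes
without commas, {\em Proc. Nat. Acad. Sci. USA} {\bf 43} (1957), 416--421.

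\bibitem[Ea]{Eas} W. L. Eastman, On the construction of comma-free codes,
{\em IEEE Trans. Inform. Theory} {\bf 11} (1965), 263--267.

\bibitem[Er]{Erd} P. Erd\H os, On extremal problems of graphs and
generalized graphs, {\em Israel J. Math.} {\bf 2} (1964), 183--190.

\bibitem[GG]{GG} S. W. Golomb and B. Gordon, Codes with bounded
synchronization delay, {\em Information and Control} {\bf 8} (1965),
355--372.

\bibitem[GGW]{GGW} S. W. Golomb, B. Gordon and L. R. Welch, Comma-free
codes, {\em Canad. J. Math.} {\bf 10} (1958), 202--209.

\bibitem[Go]{Gow} W. T. Gowers, Hypergraph regularity and the
multidimensional Szemer\'edi theorem, {\em Ann. of Math.} {\bf 166} (2007),
897--946.

\bibitem[J]{Jig} B. H. Jiggs, Recent results in comma-free codes, {\em
Canad. J. Math.} {\bf 15} (1963), 178--187.

\bibitem[N]{Nih} Y. Niho, On maximal comma-free codes, {\em IEEE Trans.
Inform. Theory} {\bf 19} (1973), 580--581.

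\bibitem[S]{Sch} R. A. Scholtz, Maximal and variable word-length comma-free
codes, {\em IEEE Trans. Inform. Theory} {\bf 15} (1969), 300--306.

\bibitem[TGG]{TGG} B. Tang, S. W. Golomb and R. L. Graham, A new result on
comma-free codes of even word-length, {\em Canad. J. Math.} {\bf 39}
(1987), 513--526.

\end{thebibliography}

\end{document}
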